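\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Diag}{\mathcal{D}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Khr}{\widetilde{\operatorname{Kh}}}
\newcommand{\BN}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\rk}{rk}
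\DeclareMathOperator{\id}{id}

\begin{document}
\title[Khovanov ranks modulo four]{Khovanov ranks modulo four\\ for arborescent and three-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dunfield, Gong, Hockenhull, Marengon, and Willis conjectured that the rank of reduced Khovanov homology modulo four is a concordance invariant. Using the linearity of Khovanov multicurves and their extension to matrix factorizations, we prove this for all arborescent knots and all three-bridge knots: For these knots, the $E(-1)$ spectral sequence collapses after its first differential, and the rank modulo four is determined by Ballinger's invariant $t$. The general conjecture remains open.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The reduced Khovanov homology $\Khr(K)$ of a knot $K$ over a field $\kk$ is a bigraded vector space of odd dimension. After testing $2.4$ million ribbon knots, Dunfield, Gong, Hockenhull, Marengon, and Willis proposed the following \cite[Conjectures~1.3(b) and~1.4(b)]{DGHMW}.

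\begin{conjecture}\label{conj}
The residue of $\dim\Khr(K)$ modulo $4$ is a smooth concordance invariant. Equivalently, $\dim\Khr(K)\equiv1\pmod 4$ for every ribbon knot $K$.
\end{conjecture}

For thin knots the dimension is the determinant, so the statement is classical. Beyond this, the best result in the literature known to us is due to Lipshitz and Sarkar. It covers ribbon knots of fusion number one in characteristic different from two \cite[Theorem~1.8]{DGHMW}.

In this paper, we establish the conjecture for two large families of knots, with no restriction on fusion number or homological width, and we identify the concordance invariant in question. It is Ballinger's homomorphism $t$ from the concordance group to $2\Z$ \cite{Ballinger}.

\begin{theorem}\label{thm:mod4}
If $K$ is arborescent or has bridge number at most three, then over any field
\[
\dim\Khr(K)\equiv 1+t(K)\pmod 4
\]
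In particular, two concordant knots from these families have congruent ranks, and the slice ones have rank $1$ modulo $4$.
\end{theorem}

The invariant $t$ comes from Rasmussen's $E(-1)$ spectral sequence, which starts at $\Khr(K)$ and converges to $\kk$ \cite{Rasmussen}. Its differentials $\partial_3,\partial_5,\partial_7,\dots$ have bidegrees $h^3q^6,h^5q^{12},h^7q^{18},\dots$. We say that $K$ \textbf{collapses} if all of them except $\partial_3$ vanish. In this case, the Poincar\'e polynomial of $\Khr(K)$ is a monomial plus a non-negative multiple of $1+h^3q^6$, which is the pattern predicted by Dunfield, Gukov, and Rasmussen \cite{DGR}. Theorem~\ref{thm:mod4} follows from the next result by an Euler characteristic computation, and the congruence holds for all knots listed there.

\begin{theorem}\label{thm:collapse}
A knot collapses over any field in each of the following cases:
\begin{enumerate}
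\item[(a)] It has a Morse position meeting every regular level sphere in at most six points.
\item[(b)] It is a rational closure of a tangle built by tangle sums and reparametrizations from tangles that have the unknot or the two-component unlink as a rational closure.
\end{enumerate}
\end{theorem}

Case (a) includes all three-bridge knots. Case (b) includes all arborescent knots. It also includes knots of unknotting number one, ribbon knots of fusion number one, and Whitehead doubles and two-cables of arbitrary knots. The main tool is a substitution principle that holds for all Conway tangles.

\begin{theorem}\label{thm:substitution:intro}
For every Conway tangle $T$ without closed components, there is a rational tangle $Q$ of the same connectivity with the following property. If a knot $T'\cup T$ collapses, so does $T'\cup Q$. The converse holds provided that every knot which is a rational closure of $T$ collapses.
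\end{theorem}

The proof is based on the work of Kotelskiy, Watson, and Zibrowius \cite{KWZ-linear}. They extended Bar-Natan's complex of a Conway tangle \cite{BN} using the matrix factorizations of Khovanov and Rozansky \cite{KR}, and deduced that the multicurve $\Khr(T)$ consists of linear curves, called rational and special. We apply this conclusion to the extension itself. Special curves turn out to be killed by $\partial_3$. The slopes of the rational curves define a filtration of the matrix factorization by real numbers, and whether $T'\cup T$ collapses can be read off from the barcodes of the two filtered objects. The filtration is modelled on the Harder--Narasimhan filtrations of \cite{HKK}, and the relation between slopes and $\delta$-gradings comes from \cite{KWZ-thin}. Lewark and Zibrowius used a rational substitute for a tangle in their study of Rasmussen invariants of satellites \cite{LZ}.

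We do not prove Conjecture~\ref{conj} for all knots. By Proposition~\ref{prop:rank}, what remains is precisely to decide whether the total rank of $\partial_5,\partial_9,\partial_{13},\dots$ is even for every ribbon knot.

\section{The tangle invariants}\label{sec:review}

We collect what we need from \cite{Ballinger,KWZ,KWZ-linear}. The field $\kk$ is fixed throughout.

\subsection{The spectral sequence}
Consider a polynomial ring over $\kk$ whose variables have bidegree $h^0q^{-2}$. A \textbf{multifactorization} of a cubic polynomial $w$ is a free bigraded module, bounded in the grading $h$, with an endomorphism
\[
\dd=d_0+d_1+d_2+\cdots\qquad\text{such that}\qquad \dd^2=w\cdot\id\quad\text{and}\quad \operatorname{gr}(d_r)=h^rq^{3r-3}
\]
The map $\dd$ is homogeneous for the internal grading $i=q-3h$, whose parity governs all Koszul signs. We also use the grading $\delta=\frac12q-h=\frac12(i+h)$, in which $d_r$ has degree $\frac12(r-3)$. If $w=0$, the decreasing filtration by $h$ gives a spectral sequence $(E_r,\partial_r)$ with $E_1=H_*(d_0)$, where $\partial_r$ has the same bidegree as $d_r$. In all our examples, $E_1$ is supported in quantum gradings of a single parity. So $\partial_r=0$ for even $r>0$, $\partial_3$ preserves $\delta$, and all later differentials increase $\delta$.

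With a pointed knot diagram $\Diag$, Ballinger associates such a complex $C(\Diag)$. It is a tensor product of elementary multifactorizations, one for each crossing and each auxiliary dotted arc. The ground ring is generated by variables for the edges of $\Diag$, and the variable at the basepoint is set to zero.

\begin{theorem}[\cite{Rasmussen,Ballinger}]\label{thm:ballinger}
After the usual grading shift, the pages $E_r$ of $C(\Diag)$ for $r\geq2$ are invariants of the knot $K$. Moreover, $E_2=\Khr(K)$, and $E_\infty$ is one-dimensional and lies in bidegree $h^{t(K)}q^{3t(K)}$. The integer $t(K)$ is even and defines a concordance homomorphism.
\end{theorem}

\begin{proposition}\label{prop:rank}
For every knot $K$,
\[
\dim\Khr(K)\equiv1+t(K)+2\big(\rk\partial_5+\rk\partial_9+\rk\partial_{13}+\cdots\big)\pmod4
\]
\end{proposition}

\begin{proof}
Let $n_k=\rk\partial_{2k+1}$, so that $\dim\Khr(K)=1+2\sum_{k\geq1} n_k$. The Jones polynomial $J(q)$ is the sum of $q^{3t(K)}$ and, for each $k$, of $n_k$ terms of the form $\pm q^j(1-q^{6k})$. Since $J'(1)=0$ for any knot, $\frac12t(K)\equiv\sum_k kn_k\pmod 2$. The formula follows.
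\end{proof}

\begin{lemma}\label{lem:edges}
Every edge variable acts null-homotopically on $C(\Diag)$. The homotopy is linear over the ground ring and lowers $h$ by at most one.
\end{lemma}

\begin{proof}
At a crossing, $d_1$ is a saddle map. The opposite saddle map is $d_0$-closed, and the two composites are multiplication by the signed sum of the variables of two opposite edges. The variables on the two sides of an endpoint of a dotted arc differ by an entry of a Koszul factorization, which acts null-homotopically. Now follow the knot from the given edge to the basepoint.
\end{proof}

\subsection{Conway tangles}
From now on, tangles have no closed components. Fix a sphere with four punctures, one of which is marked. We consider inner tangles $T$ and outer tangles $T'$ on its two sides. A slope $s\in\mathbb{Q}P^1$ determines a rational tangle $Q_s$ on either side. The \textbf{class} of a tangle is the way in which it pairs up the punctures, and the class of $s$ is that of $Q_s$. Each of the three classes of slopes is dense. The union $T'\cup T$ is a knot if and only if $T'$ and $T$ have different classes.

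Bar-Natan's invariant of $T$ is a complex $\BN{T}$ over the algebra $\B$ of \cite{KWZ}. This algebra has two idempotents $\bullet$ and $\circ$, corresponding to $Q_0$ and $Q_\infty$. It is generated by saddles $S$ between them and a loop $D$ at each of them, subject to $DS=SD=0$. It is free over $\kk[H]$, where $H=S^2\pm D$. We write
\[
\ZZ=\B/(H)=\kk\big[\,\bullet\rightleftarrows\circ\,\big]\big/(S^3)
\]
For complexes $Y$ and $Y'$ over $\ZZ$, let $\Ext(Y,Y')$ be the bigraded homology of $\Mor(Y,Y')$.

The edge variables at the four punctures, with the marked one set to zero, generate a ring $R=\kk[x,y]$. In suitable coordinates, the potential is $w=xy(x+y)$, and the crossingless tangles give the two rank two factorizations $x\cdot y(x+y)$ and $y\cdot x(x+y)$. The homology of their endomorphism algebra is $\ZZ$.

\begin{definition}
A multifactorization $M$ of $w$ over $R$ is \textbf{delooped} if $(M,d_0)$ is a finite sum of shifted copies of these two factorizations, with the copies for $\bullet$ shifted by even and those for $\circ$ by odd quantum gradings. The homotopy class of $d_1$ then defines a complex $\overline M$ over $\ZZ$, the \textbf{leading complex} of $M$.
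\end{definition}

For delooped $M$ and $N$, the $R$-linear maps form a filtered complex $\Mor(M,N)$ with
\[
E_1=\Mor(\overline M,\overline N)\qquad\text{and}\qquad E_2=E_3=\Ext(\overline M,\overline N)
\]
The differential $\partial_3$ satisfies the Leibniz rule for composition.

\begin{theorem}[Extension property; {\cite[Sections~4.2 and~4.3]{KWZ-linear}}]\label{thm:extension}
Up to a grading shift, the reduced multifactorization of a diagram of $T$ admits an $R$-linear filtered deformation retraction onto a delooped multifactorization $N$ with $\overline N\simeq\BN{T}/H$.
\end{theorem}

An outer tangle $T'$ has potential $-w$. Dualizing over $R$, we obtain a delooped multifactorization $M$ of $w$. Its leading complex is that of the reflection of $T'$ through the sphere. Since $C(\Diag)$ is defined as a tensor product, a diagram $\Diag$ of $T'\cup T$ satisfies
\begin{equation}\label{eq:pairing}
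C(\Diag)\simeq\Mor(M,N)
\end{equation}
up to the two shifts that were applied to $M$ and $N$.

\subsection{Linear complexes}
Twisting the unmarked tangle ends induces $\kk[H]$-linear autoequivalences $\tau$ of the homotopy category of complexes over $\B$, and hence over $\ZZ$. They realize the action of the mapping class group on curves. In algebraic terms, the linearity theorem reads as follows.

\begin{theorem}[{\cite[Theorem~2.15 and Section~5]{KWZ-linear}}]\label{thm:linear}
The cone of $H\cdot\id$ on $\BN{T}$ is homotopy equivalent to a direct sum of complexes $\gamma$, the components of the multicurve $\Khr(T)$. On each of them $H\cdot\id$ is null-homotopic. Up to twisting and grading shifts, each has one of two forms:
\begin{itemize}
\item (rational) All generators are $\bullet$, and all arrows are linear combinations of $D$ and $S^2$.
\item (special) It is the cone of a map $g$ between two copies of
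\[
B'_n=\big[\circ\xrightarrow{S}\bullet_1\xrightarrow{D}\bullet_2\xrightarrow{S^2}\cdots\xrightarrow{D}\bullet_{2n}\xrightarrow{S}\circ\big]
\]
where $g$ is a non-zero multiple of $D$ on each generator $\circ$ and vanishes elsewhere.
\end{itemize}
\end{theorem}

\begin{remark}[Coefficients]
The paper \cite{KWZ-linear} works over $\mathbb F_2$. For arbitrary fields, we take Theorems~\ref{thm:extension} and~\ref{thm:linear} from the sequel \cite{KWZ-mutation}. None of the arguments below depends on the characteristic.
\end{remark}

For $n\geq1$, consider the following complexes over $\ZZ$:
\[
A_n=\big[\bullet_1\xrightarrow{S^2}\cdots\xrightarrow{S^2}\bullet_n\big]
\qquad
B_n=\big[\circ\xrightarrow{S}\bullet_1\xrightarrow{S^2}\cdots\xrightarrow{S^2}\bullet_{2n}\xrightarrow{S}\circ\big]
\]
We call the shifts of $\tau A_n$ \textbf{rational} and those of $\tau B_n$ \textbf{special} complexes of slope $\tau(0)$. Both kinds are called \textbf{linear}. We only use shifts that respect the parity convention above.

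\begin{lemma}\label{lem:linear}
The complex $\BN{T}/H$ is homotopy equivalent to a sum of linear complexes.
\end{lemma}

\begin{proof}
Modulo $H$, the cone of $H\cdot\id$ consists of two copies of $\BN{T}/H$. By the Krull--Schmidt theorem, it suffices to decompose $\gamma/H$ for $\gamma$ in one of the two standard forms. In the rational case, the differential is $S^2$ times a homogeneous nilpotent matrix, whose Jordan blocks give the $A_n$.

In the special case, rescale $g$ so that its two components are $D$ and $\lambda D$. A null-homotopy of $H\cdot\id$ has a component from the target of $g$ to its source. This is a grading preserving chain endomorphism of $B_n'$, hence a scalar $c$. Reducing modulo $S$ and looking at the generators $\circ$, we find $c=c\lambda=\pm1$. So $\lambda=1$. On $B'_n$, multiplication by the loop $D$ at $\bullet$ is null-homotopic, as one sees by reversing the arrows labelled $D$. Multiplication by $S^2$ is null-homotopic too, by reversing the other arrows. Therefore $g\simeq\pm H\cdot\id$, and $\gamma/H$ is a sum of two copies of $B_n$.
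\end{proof}

The next lemma restates the description of $\delta$-gradings in \cite{KWZ-thin}.

\begin{lemma}\label{lem:phase}
One can identify the circle of slopes with $\RR/\Z$ and lift the slope of each linear complex $Y$ to a real number $\theta(Y)$, its \textbf{phase}, such that the following holds. Let $\Delta=\theta(Y')-\theta(Y)$.
\begin{enumerate}
\item If $\Delta\notin\Z$, then $\Ext(Y,Y')$ is supported in $\delta$-grading $\lfloor\Delta\rfloor$.
\item If $\Delta\in\Z$, then $\Ext(Y,Y')$ is supported in $\delta$-gradings $\Delta$ and $\Delta-1$. It vanishes if one complex is rational and the other is special.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ and $Y'$ be summands of $\gamma/H$ and $\gamma'/H$. As $H$ acts null-homotopically, $\Ext(\gamma/H,\gamma'/H)$ consists of two copies of $H_*\Mor_\B(\gamma,\gamma')$, with no shift in $\delta$. The latter is the Lagrangian Floer homology of the two curves \cite[Theorem~1.5]{KWZ}.

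Give the punctured sphere the flat metric induced from $\RR^2\smallsetminus\Z^2$. The chords $S$ and $D$ subtend angles $\pi/2$ and $\pi$, and they have $\delta$-gradings $-\frac12$ and $-1$. So $\delta$ is the grading defined by a constant line field. That is, a $\delta$-grading on a curve is a real lift of its direction, measured in multiples of $\pi$, and the degree of an intersection point is the integer part of the difference of the two lifts. A linear curve has representatives whose direction is arbitrarily close to constant, and we let $\theta$ be the limiting value. This proves the claims about supports. Finally, rational and special curves of equal slope can be made disjoint.
\end{proof}

For odd $n$, the following is \cite[Theorem~5.6]{KWZ-linear}. The proof uses the basepoint sliding argument of \cite{HN,LS}.

\begin{lemma}\label{lem:class}
The slope of each rational summand $\tau A_n$ of $\BN{T}/H$ has the class of $T$.
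\end{lemma}

\begin{proof}
After twisting, we may assume that the summand is $A_n$. Suppose $Q_0\cup T$ is a knot. Its reduced Khovanov complex is $(C,d)=\Mor(\bullet,\BN{T}/H)$. Up to sign, $S^2\in\Mor(\bullet,\bullet)$ acts on $C$ as the dot $X_p$ at a second point $p$ of the knot.

Let $\eta$ be a free variable of odd degree, and consider the complex $(C[\eta],d+X_p\eta)$. If $p$ and $p'$ are separated by one crossing, the reverse saddle $s$ at that crossing satisfies
\[
ds+sd=X_p+X_{p'}\qquad sX_p=X_{p'}s\qquad s^2=0
\]
Hence $1+s\eta$ is an isomorphism onto $(C[\eta],d-X_{p'}\eta)$. By sliding $p$ to the basepoint, where the dot vanishes, we see that the homology is free over $\kk[\eta]$. However, the summand $\Mor(\bullet,A_n)[\eta]$ has differential $S^2(\nu+\eta)$ for a nilpotent $n\times n$ matrix $\nu$. So its homology has dimension $n$ over $\kk$, a contradiction.
\end{proof}

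\subsection{Outline of the remaining sections}
In Section~\ref{sec:special}, we show that special complexes do not survive to $E_4$. Section~\ref{sec:rational} describes the contribution of rational complexes and proves Theorem~\ref{thm:substitution:intro}. In Section~\ref{sec:bridge}, we treat three-bridge knots and then deduce Theorems~\ref{thm:collapse} and~\ref{thm:mod4}.

\section{Cancelling the special components}\label{sec:special}

The \textbf{fibre} of a multifactorization $M$ over $R$ is the complex $V(M)=M/(x,y)M$.

\begin{theorem}\label{thm:special}
Let $M$ be delooped, and suppose $\overline M$ is homotopy equivalent to a sum of special complexes. Then $\id\in\Ext(\overline M,\overline M)$ lies in the image of $\partial_3$. Consequently, $V(M)$ is acyclic, and the pages $E_4$ of $\Mor(M,N)$ and $\Mor(N,M)$ vanish for all delooped $N$.
\end{theorem}

We first prove this for one particular extension of each special complex.

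\begin{lemma}\label{lem:fibre}
A finitely generated free graded $R$-module $L$ with a homogeneous differential of square zero is acyclic if and only if $L/(x,y)L$ is acyclic. In particular, $\Mor(M,N)$ is acyclic if and only if $V(M)$ or $V(N)$ is acyclic.
\end{lemma}

\begin{proof}
The quotient $L/xL$ is acyclic if and only if $x$ acts bijectively on $H_*(L)$. Since the grading is bounded above, this means $H_*(L)=0$. Repeat with $y$. For the last claim, note that the fibre of $\Mor(M,N)$ is $V(M)^*\otimes V(N)$.
\end{proof}

\begin{lemma}\label{lem:model}
For each special complex $Y$, there is a delooped multifactorization $L$ with $\overline L\simeq Y$ and a class $\varepsilon\in\Ext(\overline L,\overline L)$ with $\partial_3\varepsilon=\id$.
\end{lemma}

\begin{proof}
Let $Y=\tau B_n$. Add $j$ full twists to the tangle $\circ$ and apply $\tau$. For the appropriate handedness, the multifactorization $N_j$ of this rational tangle has leading complex $\tau P_j$, where
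\[
P_j=\big[\circ\xrightarrow{S}\bullet_1\xrightarrow{S^2}\cdots\xrightarrow{S^2}\bullet_{2j}\big]
\]
Define $a_j\colon P_j\to P_{j-1}$ by the saddle $\bullet_2\to\circ$ and the identities $\bullet_{m+2}\to\bullet_m$. Up to shifts, $\Cone(a_j)\simeq B_1$ and $\Cone(a_1\cdots a_n)=B_n$; compare \cite{Hogancamp}. The space $\Ext(P_j,P_{j-1})$ is the reduced homology of a Hopf link, so it is supported in two homological degrees that differ by two. Hence $\tau a_j$ is a permanent cycle and lifts to a filtered chain map $f_j\colon N_j\to N_{j-1}$. Set $L=\Cone(f_1\cdots f_n)$.

Let $M$ belong to the outer rational tangle whose unions with the $j$th and $(j-1)$st tangles are a trefoil and an unknot, with three crossings and one crossing, respectively. The complex $\tau^{-1}\overline M$ has exactly one generator $\circ$. A direct computation shows that $\Ext(\bullet,B_1)=0$ and that $\Ext(\circ,B_1)$ is two-dimensional, in homological degrees that differ by three. So the same description applies to $\Ext(\overline M,\tau B_1)$.

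The exact triangle for $\Mor(M,\Cone(f_j))$ on the page $E_2$ thus has terms of dimensions $3$, $1$, and $2$. It therefore embeds $\Ext(\overline M,\tau B_1)$ into the homology of the trefoil, compatibly with $\partial_3$. For the trefoil, only one pair of generators has homological degrees that differ by three, and $\partial_3$ cancels this pair. So $\Mor(M,\Cone(f_j))$ is acyclic. By Lemma~\ref{lem:fibre}, $V(M)$ is not acyclic, and hence $f_j$ is a quasi-isomorphism on fibres. It follows that $V(L)$ and $\Mor(L,L)$ are acyclic.

The identity of $\overline L$ is therefore hit by some $\partial_{2k+1}$. If $k\geq2$, it is hit by a class in $\Ext(B_n,B_n)$ with $h\leq-5$ and $\delta\leq-1$. Along $B_n$, the $\delta$-gradings of the generators are $\frac12,0,\dots,0,-\frac12$. So such a class is a combination of maps $S^2\colon\bullet_m\to\bullet_l$ with $m>l$. For $l>1$, the identity $\bullet_m\to\bullet_{l-1}$ gives a homotopy from this map to $\pm S^2\colon\bullet_{m-1}\to\bullet_{l-1}$. For $l=1$, the saddle from $\bullet_m$ to the first generator $\circ$ is a null-homotopy. So there is no such class, and $k=1$.
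\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
Write $\overline M\simeq\bigoplus_jY_j$, and choose $L_j$ and $\varepsilon_j$ for each $Y_j$ as in Lemma~\ref{lem:model}. View the inclusions $\iota_j$ and projections $\pi_j$ as elements of the pages $E_3$ of $\Mor(L_j,M)$ and $\Mor(M,L_j)$. For $\varepsilon=\sum_j\iota_j\varepsilon_j\pi_j$, the Leibniz rule gives
\[
u\coloneqq\partial_3\varepsilon=\id+\sum_j\big((\partial_3\iota_j)\,\varepsilon_j\pi_j-\iota_j\varepsilon_j\,(\partial_3\pi_j)\big)
\]
The algebra $\Ext(Y_j,Y_j)$ is finite-dimensional and equals $\kk$ in bidegree zero. So it is local, and $\varepsilon_j$ lies in its radical. Therefore $u-\id$ lies in the radical of $\Ext(\overline M,\overline M)$, and $u$ is invertible. Since $\partial_3u=0$, we obtain $\id=\partial_3(u^{-1}\varepsilon)$. The remaining claims follow from the Leibniz rule and Lemma~\ref{lem:fibre}.
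\end{proof}

\section{Filtering by the rational components}\label{sec:rational}

Call a tangle \textbf{pure} if every knot that is one of its rational closures collapses. The following result contains Theorem~\ref{thm:substitution:intro}.

\begin{theorem}\label{thm:substitution}
Every tangle $T$ has a slope $\sigma(T)$, of the same class as $T$, such that the following holds for all knots $T'\cup T$.
\begin{enumerate}
\item If $T'\cup T$ collapses, so does $T'\cup Q_{\sigma(T)}$.
\item If $T$ is pure and $T'\cup Q_{\sigma(T)}$ collapses, so does $T'\cup T$.
\end{enumerate}
Moreover, a tangle is pure as soon as its closures for a dense set of slopes are collapsing knots.
\end{theorem}

Let $N$ be the delooped multifactorization of an inner or outer tangle. Group the linear summands of $\overline N$ by phase and, within each phase, into rational and special ones. List the groups $Y_1,\dots,Y_m$ in order of non-decreasing phase.

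\begin{lemma}\label{lem:triangular}
After a filtered change of basis, $N=N_1\oplus\dots\oplus N_m$ as a module, where $\dd$ maps $N_j$ into $N_j\oplus\dots\oplus N_m$. Each subquotient $N_j$ is delooped with $\overline N_j\simeq Y_j$, and $\overline N=\bigoplus_j\overline N_j$.
\end{lemma}

\begin{proof}
The complex $\overline N$ is isomorphic to the sum of minimal models of the $Y_j$ and a contractible complex, which we absorb into $Y_1$. Lift this isomorphism to a $d_0$-closed map. The lift is invertible, because it is a homotopy equivalence and $d_0$ vanishes modulo $(x,y)$. So we may assume $\overline N=\bigoplus_jY_j$.

By induction on $m$, it suffices to consider the splitting $N=N^-\oplus N^+$ with $N^-=N_1$ and to remove the block $b=\sum_rb_r$ of $\dd$ from $N^+$ to $N^-$. Let $b_r$ be its lowest non-zero term. The corresponding block of $\dd^2=w\cdot\id$ gives
\[
[d_0,b_r]=0\qquad\text{and}\qquad[d_1,b_r]+[d_0,b_{r+1}]=0
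\]
where $d_0$ and $d_1$ stand for the diagonal blocks. So $b_r$ defines a cycle in $\Mor(\overline N{}^+,\overline N{}^-)$ of $\delta$-degree $\frac12(r-3)$. This cycle is zero for $r=1$ by the choice of basis, and for $r=2$ by parity. For $r\geq3$ it is a boundary, because $\Ext(\overline N{}^+,\overline N{}^-)$ is supported in $\delta\leq-1$ by Lemma~\ref{lem:phase}.

Thus $b_r=[d_1,g_{r-1}]+[d_0,g_r]$ for some maps $g_l\colon N^+\to N^-$ of $h$-degree $l$ and internal degree zero. Here $[d_0,g_{r-1}]=0$, and $g_{r-1}=0$ if $r\leq2$. Conjugation by $1+g_{r-1}+g_r$ removes $b_r$. The terms quadratic in $g$ have $h$-degree greater than $r$, so no lower term of $b$ is created. Also, $d_0$ and $\overline N$ are unchanged. Since $h$ is bounded, the process terminates.
\end{proof}

Now let $T'\cup T$ be a knot, with multifactorizations $M=\bigoplus M_i$ and $N=\bigoplus N_j$ in this form. Write $C=\Mor(M,N)$, and give the block $\Mor(M_i,N_j)$ the \textbf{weight} $\theta(\overline N_j)-\theta(\overline M_i)$. The differential does not decrease weights. For $k\in\Z$, let $F^k$ be the subcomplex spanned by the blocks of weight at least $k$. We call $F^k/F^{k+1}$ the $k$th \textbf{layer}.

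We will also need the Koszul complex $\Lambda=\Cone(x)\otimes_R\Cone(y)$. We grade it so that its differential has bidegree $h^1q^0$ and all four generators have $\delta=0$.

\begin{proposition}\label{prop:layers}
The page $E_4$ of $F^k$ is supported in $\delta\geq k$, and that of $C/F^k$ in $\delta<k$. The same holds after tensoring with $\Lambda$. The knot $T'\cup T$ collapses if and only if exactly one layer is not acyclic.
\end{proposition}

\begin{proof}
The complex $E_1(C)$ is the direct sum of its blocks, and $\partial_2=0$. So every inclusion of subcomplexes spanned by blocks induces a short exact sequence on $E_3$. This gives a long exact sequence on $E_4$ whose maps preserve $\delta$.

If $\overline M_i$ or $\overline N_j$ is special, the block has $E_4=0$ by Theorem~\ref{thm:special}. Otherwise, the two slopes have different classes by Lemma~\ref{lem:class}. Then, by Lemma~\ref{lem:phase}, $E_2$ of the block is supported in the $\delta$-grading given by the integer part of its weight. This proves the first claim.

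The same reasoning applies to $C\otimes\Lambda$. The page $E_3$ of a special block is still a differential module over an algebra whose unit is a boundary. The complex $E_1$ of a rational block is an iterated extension of four copies of the previous one, with no shift in $\delta$.

Finally, $E_4(F^k/F^{k+1})$ is supported in $\delta=k$, and it is the part of $E_4(C)$ in that grading. The later differentials of the layer vanish, since they increase $\delta$. So
\[
\dim E_4(C)=\sum_k\dim H_*(F^k/F^{k+1})
\]
If only one summand is non-zero, it equals $\dim H_*(C)=1$. The last claim follows.
\end{proof}

We now pass to fibres. Give $V=V(N)$ the weights $\theta(\overline N_j)$ and $V'=V(M)^*$ the weights $-\theta(\overline M_i)$. The fibre of $C$ is $V'\otimes V$, with weights added. By Lemma~\ref{lem:fibre} and Proposition~\ref{prop:layers},
\begin{equation}\label{eq:criterion}
T'\cup T\text{ collapses}\iff\text{exactly one layer of }V'\otimes V\text{ is not acyclic}
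\end{equation}
Like any finite-dimensional filtered complex, $V$ has a barcode basis \cite{Barannikov}. This is a filtered basis consisting of \textbf{unpaired} cycles and of \textbf{pairs} $u\mapsto v$, where the weight of $v$ is at least that of $u$. Unpaired vectors exist, because $C$ is not acyclic. Their weights are phases of rational summands, because the special subquotients have acyclic fibres. The same applies to $V'$, with signs reversed.

\begin{definition}
Choose unpaired vectors of $V$ and $V'$, and let $e(T)$ and $e(T')$ be their weights. Let $\sigma(T)\in\RR/\Z$ be the slope represented by $e(T)$.
\end{definition}

By Lemma~\ref{lem:class}, the slope $\sigma(T)$ has the class of $T$, and $-e(T')$ represents a slope with the class of $T'$. For a rational tangle, the entire fibre has a single weight. Shifting gradings changes all weights of one tangle by the same integer.

\begin{proof}[Proof of Theorem~\ref{thm:substitution}]
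The chosen unpaired vector of $V$ exhibits $V'$, with weights shifted by $e(T)$, as a filtered direct summand of $V'\otimes V$. Up to renumbering, the non-acyclic layers of this summand are those for the knot $T'\cup Q_{\sigma(T)}$. So (1) follows from~\eqref{eq:criterion}.

Call $V$ \textbf{simple} if all unpaired vectors have the same weight and the two vectors in each pair have equal weights. In this case, the pairs contribute acyclic summands to each layer of $V'\otimes V$. The rest consists of copies of the summand above. So $T'\cup T$ collapses if and only if $T'\cup Q_{\sigma(T)}$ does. If $T'$ is rational, the latter knot has only one layer. Thus $T$ is pure whenever $V$ is simple.

Suppose $V$ is not simple. Then there are weights $a<b$ that belong either to a pair or to two unpaired vectors. Consider a knot obtained by closing $T$ with a rational tangle of phase $\alpha\in(a,b)$. The two vectors lie in different layers, and neither of these layers is acyclic. So no knot closure in this open set of slopes collapses. This proves (2) and the last statement. The argument for outer tangles is the same, with $V'$ in place of $V$.
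\end{proof}

The weights $e(T)$ and $e(T')$ also locate the surviving generator.

\begin{proposition}\label{prop:generator}
The generator of $E_\infty(C)$ has $\delta$-grading $\lfloor e(T')+e(T)\rfloor$.
\end{proposition}

\begin{proof}
Let $\delta_0$ be its $\delta$-grading. The elements $x$ and $y$ are linear combinations of edge variables. So by Lemma~\ref{lem:edges} and~\eqref{eq:pairing}, $C\otimes\Lambda$ is filtered homotopy equivalent to four copies of $C$, with no shift in $\delta$. Hence $E_\infty(C\otimes\Lambda)$ is supported in $\delta=\delta_0$.

In each internal degree $i$, the filtration by $h$ is the filtration by $\delta=\frac12(i+h)$. So Proposition~\ref{prop:layers} implies that
\[
H_*(F^{\delta_0+1}\otimes\Lambda)\to H_*(C\otimes\Lambda)
\qquad\text{and}\qquad
H_*(C\otimes\Lambda)\to H_*\big((C/F^{\delta_0})\otimes\Lambda\big)
\]
both vanish. Since $\Lambda$ resolves $R/(x,y)$, tensoring with $\Lambda$ computes the homology of the fibres. Therefore, every unpaired vector of $V'\otimes V$ has weight in $[\delta_0,\delta_0+1)$. One of these weights is $e(T')+e(T)$.
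\end{proof}

\section{Collapsing knots}\label{sec:bridge}

\subsection{Three-bridge knots}

\begin{theorem}\label{thm:bridge}
Every knot of bridge number at most three collapses.
\end{theorem}

The proof doubles the middle part of a bridge presentation and cuts the double along a band; compare the bridge number bound in \cite{JMZ}. We need two preliminary results.

\begin{proposition}\label{prop:small}
A tangle is pure if one of its rational closures is the unknot, or the split union of a two-bridge knot (possibly trivial) and an unknot.
\end{proposition}

\begin{proof}
Reparametrize so that the closure has slope $0$. Its reduced homology is then $\Ext(\bullet,\overline N)$. It suffices to show that all rational summands of $\overline N$ have the same phase, since then $V(N)$ is simple.

First, $\Ext(\bullet,Y)\neq0$ for every rational complex $Y=\tau A_n$. Indeed, let $A=\Mor(\bullet,\bullet)\cong\kk[X]/(X^2)$. Then $\Ext(\bullet,Y)$ is the homology of $\Mor(\tau^{-1}\bullet,\bullet)\otimes_A\Mor(\bullet,A_n)$. The first factor computes the homology of a two-bridge link, so it is not acyclic. The second is a bounded non-acyclic complex of free $A$-modules. By Nakayama's lemma, the tensor product of their top homology groups is non-zero, and it is the top homology group of the tensor product.

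For the unknot, it follows that there is only one rational summand. For the split link, place the marked tangle end on the two-bridge component. Two-bridge knots are thin, so $\Ext(\bullet,\overline N)$ is a free $A$-module generated in a single $\delta$-grading. The same then holds for each summand $\Ext(\bullet,Y)$. Thus, for all rational $Y$, this space occupies the same two consecutive $\delta$-gradings. By Lemma~\ref{lem:phase}, this determines $\theta(Y)$.
\end{proof}

A \textbf{string link} is a collection $\Phi$ of four disjoint arcs in $S^2\times[0,1]$, each of which joins the two boundary spheres. It induces a bijection between the classes of slopes on these spheres.

\begin{proposition}\label{prop:dense}
Let $\Phi$ be a string link, and let $\beta$ range over one class of slopes on its inner sphere. Then the slopes $\sigma(\Phi\cup Q_\beta)$ are dense.
\end{proposition}

\begin{proof}
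Suppose they all avoid an open interval $J$. There are two classes of slopes $\alpha$ for which $Q_\alpha\cup\Phi\cup Q_\beta$ is a knot. Choose $\alpha_1,\alpha_2\in J$, one from each class. Fix diagrams for all pieces, and cut the resulting knot diagram along either sphere. Proposition~\ref{prop:generator} computes the grading of the same generator in two ways, so
\[
\big\lfloor e(Q_\alpha)+e(\Phi\cup Q_\beta)\big\rfloor=\big\lfloor e(Q_\alpha\cup\Phi)+e(Q_\beta)\big\rfloor+u(\alpha)+v(\beta)
\]
Here $u$ and $v$ record the grading shifts in~\eqref{eq:pairing}, each of which depends on only one of $\alpha$ and $\beta$.

Subtract the equations for $\alpha_1$ and $\alpha_2$. The difference of the left hand sides does not depend on $\beta$, because $\sigma(\Phi\cup Q_\beta)\notin J$. Hence
\[
\big\lfloor e(Q_{\alpha_1}\cup\Phi)+e(Q_\beta)\big\rfloor-\big\lfloor e(Q_{\alpha_2}\cup\Phi)+e(Q_\beta)\big\rfloor
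\]
does not depend on $\beta$ either. The numbers $e(Q_\beta)$ are dense modulo $\Z$, so $e(Q_{\alpha_1}\cup\Phi)$ and $e(Q_{\alpha_2}\cup\Phi)$ agree modulo $\Z$. This is impossible, since the two tangles have different classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bridge}]
Write the knot $K$ as the plat closure of a six-strand braid $b$. Choose a cup and a cap that are joined by a strand of $b$. Push the other two cups down and the other two caps up, and separate them from the rest by two level spheres. The part between these spheres consists of the chosen cup, the braid $b$, and the chosen cap. It is a string link $\Phi$. Let $Q$ be the rational tangle at the bottom, and regard $T'=Q\cup\Phi$ as an outer tangle. Since $K$ is a rational closure of $T'$, it suffices to show that $T'$ is pure.

Let $\Phi^*$ be the reflection of $\Phi$ in the upper sphere. Fix a class of slopes $\beta$ for which $Q\cup Q_\beta$ is a knot, and consider the knots
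\[
K_\beta=Q\cup\Phi\cup\Phi^*\cup Q_\beta
\]
In the middle of $K_\beta$, the cap of $\Phi$ faces its mirror image. Replace these two arcs by two vertical strands. Then $b$ cancels against $b^{-1}$, and what remains is the split union of $Q\cup Q_\beta$ and an unknot. By Proposition~\ref{prop:small}, the tangle complementary to the two arcs is pure. So $K_\beta$ collapses.

By Theorem~\ref{thm:substitution}(1), the closure of $T'$ with slope $\sigma(\Phi^*\cup Q_\beta)$ collapses as well. These slopes are dense by Proposition~\ref{prop:dense}. So $T'$ is pure, by the last statement of Theorem~\ref{thm:substitution}.
\end{proof}

\subsection{Iterated substitution}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
For (a), we use induction on the number of minima. If there are at most three, Theorem~\ref{thm:bridge} applies. Otherwise, at most one maximum lies below the third minimum, since the knot is connected. If there is none, the next critical point is a maximum, by the bound on the level spheres. Either way, some level sphere has exactly three minima and one maximum below it.

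The rational closures of the tangle $T$ below this sphere have bridge number at most three. So $T$ is pure by Theorem~\ref{thm:bridge}. Replace it by $Q_{\sigma(T)}$, positioned with two minima and no maxima. The new knot satisfies the same hypothesis and has fewer minima, so it collapses. By Theorem~\ref{thm:substitution}(2), so does the original knot.

For (b), the initial tangles are pure by Proposition~\ref{prop:small}, and purity does not depend on the parametrization. It remains to see that a sum $T_1+T_2$ of pure tangles is pure, provided it has no closed components. Let $Q\cup(T_1+T_2)$ be a knot, with $Q$ rational. Applying Theorem~\ref{thm:substitution}(2) twice, we reduce to the knot
\[
Q\cup\big(Q_{\sigma(T_1)}+Q_{\sigma(T_2)}\big)
\]
This is the closure of a sum of three rational tangles, so its bridge number is at most three \cite{BZ}. It collapses by Theorem~\ref{thm:bridge}.
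\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod4}]
Every rational tangle has an unknotted rational closure, so arborescent knots fall under Theorem~\ref{thm:collapse}(b). Three-bridge knots fall under Theorem~\ref{thm:collapse}(a). The congruence now follows from Proposition~\ref{prop:rank}, and the last statement from the concordance invariance of~$t$.
\end{proof}

\end{document}
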